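\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Definition}[Prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}

\title[Caldero-Keller's formula for constructible functions]
{Green's formula and Caldero-Keller's formula for arbitrary
constructible functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

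\thanks{2020 Mathematics Subject Classification: 16G20, 13F60, 17B35.\\
Key words and phrases: Green's formula, cluster multiplication formula,
preprojective algebra, constructible function.}

\maketitle

\begin{abstract}
Xiao and Xu deduced Caldero-Keller's multiplication formula for the
Euler characteristics of Grassmannians of an acyclic quiver from a
projective version of Green's formula. We prove that every invariant
constructible function on the representations of any finite quiver
extends to the modules over the preprojective algebra in such a way
that Caldero-Keller's formula holds, in the refined form of Keller,
Plamondon and Qin. We also determine all functions which satisfy this
formula. The extension is always unique exactly in Dynkin type, and
there the formula characterizes Lusztig's algebra of constructible
functions.
\end{abstract}

\section{Introduction}

\subsection{}
Caldero and Keller \cite{CK} wrote the product of two cluster
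characters of a Dynkin quiver as an integral over the extensions of the
two objects in both directions. Following a method of Hubery
\cite{Hubery}, Xiao and Xu \cite{XX} extended this to all acyclic
quivers by means of a projective version of Green's formula
\cite{Green}; see also \cite{Xu}. Geiss, Leclerc and Schr\"oer
\cite{GLS} proved such a formula for the composition series of modules
over preprojective algebras, and Palu \cite{Palu} proved it for cluster
characters on $2$-Calabi-Yau categories. Keller, Plamondon and Qin
\cite{KPQ} refined Palu's formula to arbitrary subspaces of $\Ext^1$,
and their refinement was carried over to extriangulated categories in
\cite{DXZ}. There are also quantum, motivic and sheaf-theoretic versions
\cite{CDZ,XXY,SXX}. In each of these results, the function to which the
formula is applied counts submodules or flags of submodules.

We show that this restriction on the function is unnecessary. Let $Q$
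be any finite quiver and $\Pi$ its preprojective algebra. For
$\Pi$-modules $M,N$, the spaces $\Ext^1_\Pi(M,N)$ and $\Ext^1_\Pi(N,M)$
are dual. Write $E_\xi$ for the middle term of an extension $\xi$. We
call an invariant constructible function $\Phi$ on $\Pi$-modules a
\emph{Caldero-Keller function} if
\begin{equation}\label{CK}
\Phi(M\oplus N)=\Phi(E_\xi)+
\int_{\eta\in\Ext^1_\Pi(N,M),\ \lr{\xi,\eta}=1}\Phi(E_\eta)
\end{equation}
for all $M,N$ and all $\xi\in\Ext^1_\Pi(M,N)$. The integral is taken
with respect to Euler characteristic. This is the formula of \cite{KPQ}
for the line spanned by $\xi$, and it implies the formula for every
subspace.

Our main result (Theorem \ref{main}) is that \emph{every invariant
constructible function $\varphi$ on representations of $Q$ is the
restriction of a Caldero-Keller function $\Phi$}. For acyclic $Q$ and
representations $M,N$ of $Q$ we obtain
\begin{equation}\label{intro}
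\dim\Ext^1_Q(M,N)\,\varphi(M\oplus N)=
\int_{\bbp\Ext^1_Q(M,N)}\varphi(E_\xi)
+\int_{\bbp\Hom_Q(N,\tau M)}\Phi(E_\eta).
\end{equation}
The case $\varphi=\chi(\Gr_e(-))$ is the multiplication formula of
\cite[Theorem 5.4(1)]{XX}. The functions treated in \cite{GLS} restrict
to the subalgebra of the Hall algebra generated by the simple modules,
which is finite dimensional in each degree. Our theorem covers the whole
Hall algebra of constructible functions, which is infinite dimensional
in every degree containing infinitely many isomorphism classes. For one
fixed pair $M,N$, equation \eqref{CK} is easily solved. The difficulty
is that a single $\Phi$ has to satisfy it for all submodules of all
$\Pi$-modules at once.

We overcome this by solving the system \eqref{CK} completely. Given a
stability function, with torsion pair $(\mt,\mf)$, a solution is
determined by its values on the modules $T\oplus F$, and these values
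are subject only to the equations inside $\mt$ and inside $\mf$
(Theorem \ref{factor}). All solutions are then obtained from arbitrary
constructible functions on Nakajima's quiver varieties (Theorem
\ref{all}). Finally, the extension $\Phi$ is unique for all $\varphi$ if
and only if $Q$ is a union of Dynkin quivers. In that case the solutions
of \eqref{CK} are exactly the functions in Lusztig's realization of
$U(\mathfrak n)$ \cite{Lu91,Lu00}, so the multiplication formula has a
converse (Theorem \ref{dynkin}).

Linear equations for Lusztig's functions were studied in \cite{Lu03}. A
different uniqueness statement, for multiplicative functions which do
not vanish on a cluster tilting object, is proved in \cite{Fei}. Our use
of torsion pairs is suggested by the factorizations in \cite{BKT,DM}. We
work with Euler characteristics and preprojective algebras throughout,
and make no claim about quantum analogues or general $2$-Calabi-Yau
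categories.

\subsection{}
Section \ref{prelim} contains the facts on extensions, Euler
characteristics and Fourier transforms that we use. Section \ref{green}
gives Green's formula with $\bbc^*$-action for algebras of any global
dimension. In Section \ref{ckfun} we deduce that Caldero-Keller
functions are closed under convolution, and we prove the factorization
theorem. The main theorem and the classification are proved in Section
\ref{application}, which ends with the Kronecker quiver.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver; loops and oriented cycles are
allowed. Let $\Lambda$ be a quotient of $\bbc Q$. All modules are finite
dimensional, and $\bbc Q$-modules are called $Q$-modules. For a
dimension vector $d$ we put $|d|=\sum_id_i$. For $\Lambda$-modules
$M=(x_a)$ and $N=(y_a)$, put
$$
C^0(M,N)=\bigoplus_{i\in Q_0}\Hom_\bbc(M_i,N_i),\qquad
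C^1(M,N)=\bigoplus_{a\in Q_1}\Hom_\bbc(M_{s(a)},N_{t(a)}),
$$
and $(d^0f)_a=y_af_{s(a)}-f_{t(a)}x_a$. A cochain $\xi\in C^1(M,N)$
defines a representation $E_\xi$ on $N\oplus M$, in which $a$ acts by
$\left(\begin{smallmatrix}y_a&\xi_a\\0&x_a\end{smallmatrix}\right)$. It
is a cocycle if $E_\xi$ is a $\Lambda$-module, and $\Ext^1_\Lambda(M,N)$
is the space of cocycles modulo the image of $d^0$. Note that
$E_{t\xi}\simeq E_\xi$ for $t\in\bbc^*$.

These spaces begin the complex
$C^\bullet(M,N)=\Hom_{\Lambda^e}(P_\bullet,\Hom_\bbc(M,N))$, where
$P_\bullet$ is a projective bimodule resolution of $\Lambda$ whose first
two terms are given by the vertices and the arrows. This complex is
exact in both variables and computes $\Ext^\bullet_\Lambda(M,N)$.

\subsection{}
For a constructible function $f$ on a complex variety $X$, put
$\int_Xf=\sum_{c\in\bbc}c\,\chi(f^{-1}(c))$, where $\chi$ is the Euler
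characteristic with compact support. We use the following standard facts
(see \cite{Mac,Joyce,Riedtmann}). Integration along the fibres of a
constructible map preserves constructibility and satisfies Fubini's
theorem. Affine spaces have $\chi=1$, and $\chi(\bbp V)=\dim V$. If a
torus acts on $X$ and preserves $f$, then $\int_Xf$ equals the integral
over the fixed points; we call this \emph{localization}.

A \emph{function of degree $d$} on $\Lambda$-modules is a constructible
function on the variety of modules of dimension vector $d$ which is
constant on isomorphism classes. Functions of several modules are
understood in the same way. All sets of modules and submodules below are
constructible, also in families, by Chevalley's theorem. In a family, an
integral over a subset of $\Ext^1$ may be replaced by the integral over
its preimage in the space of cocycles, since the fibres are affine
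spaces.

By an \emph{integral operator} we mean a finite sum of composites of
pullbacks, multiplications by constructible functions, and integrations
along fibres. Such an operator can be applied to one variable of a
function of several modules. Operators in different variables commute,
by Fubini's theorem. An example is the convolution
$$
(\mu_kg)(E)=\int_{0=U_0\subseteq U_1\subseteq\dots\subseteq U_k=E}
g(U_1/U_0,\dots,U_k/U_{k-1}),
$$
where the $U_j$ are submodules. We write $\mu=\mu_2$ and
$f*f'=\mu(f\otimes f')$. The next lemma goes back to \cite{Riedtmann}.

\begin{Lemma}\label{summands}
Suppose that $g(M_1,\dots,M_k)=0$ unless all $M_j$ are indecomposable.
Let $E=E_1\oplus\dots\oplus E_r$ with $E_j$ indecomposable. Then
$(\mu_kg)(E)=0$ if $r>k$, and
$(\mu_kg)(E)=\sum_{\pi\in S_k}g(E_{\pi(1)},\dots,E_{\pi(k)})$ if $r=k$.
\end{Lemma}

\begin{proof}
Localize with respect to the torus $(\bbc^*)^r$ which scales the
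summands. A fixed flag is a direct sum of flags in the $E_j$. If its
subquotients are indecomposable, then each step takes place in a single
$E_j$. Hence $r\leq k$, and for $r=k$ each step is a whole summand.
\end{proof}

\subsection{}
Let $V,V'$ be vector spaces with a perfect pairing. We always put
$\lr{v',v}=-\lr{v,v'}$. A constructible function on $V$ is \emph{conic}
if it is $\bbc^*$-invariant. For a constructible function $f$ and a
regular function $h$ on a variety $X$, write
$$
I_X(f;h)=\int_{h=0}f-\int_{h=1}f .
$$
The Fourier transform of a conic function $f$ on $V$ (compare
\cite{Brylinski}) is
$$
\widehat f(v')=I_V(f;\lr{-,v'})=f(0)-\int_{\lr{v,v'}=1}f(v),
$$
where the second equality holds by localization. It is conic, and does
not change if the pairing is multiplied by a nonzero scalar. The
transform of the characteristic function of a subspace is the
characteristic function of its annihilator.

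\begin{Lemma}\label{fourier}
Let $f$ be a constructible function on $Y\times V$ such that each
$f_y=f(y,-)$ is conic. Let $h:Y\to\bbc$ and $a:Y\to V'$ be regular. Then
$$
I_{Y\times V}\big(f;\ h(y)+\lr{v,a(y)}\big)
=I_Y\big(\widehat{f_y}(a(y));\ h\big).
$$
If $f$ does not depend on $v$, this equals
$I_{a^{-1}(0)}(f;h)$. Moreover, the Fourier transform is an involution
on conic functions.
\end{Lemma}

\begin{proof}
The integral of $f_y$ over $\{\lr{v,a(y)}=c\}$ has the same value $b(y)$
for all $c\neq0$, and the value $b(y)+\widehat{f_y}(a(y))$ for $c=0$.
The term $\int_Yb$ cancels in $I_{Y\times V}$, which proves the formula.
The transform of a constant function is supported at $0$, which gives
the second statement. Hence, for conic $f$ on $V$, the double transform
at $u$ is $I_{V\times V'}(f(v);\lr{v-u,v'})=f(u)$.
\end{proof}

\section{Green's formula for arbitrary algebras}\label{green}

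\subsection{}
Fix $\Lambda$-modules $M,N$ and submodules $M_0\subseteq M$,
$N_0\subseteq N$, with quotients $M_1,N_1$. Let $K^\bullet$ be the
kernel of the surjection $C^\bullet(M,N)\to C^\bullet(M_0,N_1)$. There
is an exact sequence
\begin{equation}\label{Kseq}
0\to C^\bullet(M_1,N_0)\to K^\bullet\to
C^\bullet(M_0,N_0)\oplus C^\bullet(M_1,N_1)\to0 .
\end{equation}
Put $V=\Ext^1(M_0,N_0)\oplus\Ext^1(M_1,N_1)$. Let $\Gamma$ be the image
of $H^1(K)$ in $\Ext^1(M,N)\oplus V$, and let $Z$ be its image in $V$.
Thus $Z$ is the kernel of the connecting map $V\to\Ext^2(M_1,N_0)$. On
the two summands of $V$, this map is, up to sign, the Yoneda product
with the classes of $M$ and $N$. We also put
\begin{multline*}
c(M_0,N_0)=\dim\Hom(M,N)-\dim\Hom(M_0,N_0)-\dim\Hom(M_1,N_1)\\
-\dim\Hom(M_1,N_0)+\dim\Ext^1(M_1,N_0).
\end{multline*}
For $f\in\Hom(M_0,N_1)$, let $U_f\subseteq N\oplus M_0$ be the preimage
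of the graph of $f$. If $g$ is a function of two modules and
$v=(\xi_0,\xi_1)\in V$, we write $g(v)=g(E_{\xi_0},E_{\xi_1})$.

\begin{Thm}\label{greenthm}
For every function $g$ of two $\Lambda$-modules and every
$\xi\in\Ext^1(M,N)$,
\begin{equation}\label{pointwise}
(\mu g)(E_\xi)=\int_{M_0,N_0}\ \int_{v:\ (\xi,v)\in\Gamma}g(v).
\end{equation}
Moreover,
\begin{multline}\label{projective}
\int_{\bbp\Ext^1(M,N)}(\mu g)(E_\xi)=
\int_{M_0,N_0}\Big(\int_{\bbp Z}g(v)+c(M_0,N_0)\,g(0)\\
-\int_{\bbp\Hom(M_0,N_1)}g\big(U_f,(N\oplus M)/U_f\big)\Big).
\end{multline}
\end{Thm}

\begin{proof}
Identify $\Ext^1(M,N)$ with a complement of the coboundaries in the
cocycles. A graded subspace $U\subseteq N\oplus M$ with $U\cap N=N_0$
and with image $M_0$ in $M$ is the image of $N_0\oplus M_0$ under a
matrix $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$. Here
$f\in C^0(M,N)$ is unique modulo $K^0$. Conjugation by this matrix
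replaces $\xi$ by $\xi+d^0f$. So $U$ is a submodule of $E_\xi$ if and
only if $\xi+d^0f\in K^1$. In that case $U$ and $E_\xi/U$ are the
extensions given by the two diagonal blocks of $\xi+d^0f$.

The pairs $(\xi,U)$ of type $(M_0,N_0)$ therefore form the vector space
$$
W=\{(\xi,f)\in\Ext^1(M,N)\oplus C^0(M,N)/K^0\mid \xi+d^0f\in K^1\}.
$$
The linear map $W\to H^1(K)$ which sends $(\xi,f)$ to the class of
$\xi+d^0f$ is onto, with kernel $\Hom(M,N)/H^0(K)$. In particular
$W\to\Gamma$ is a linear surjection, and \eqref{pointwise} follows.

By the long exact sequence of \eqref{Kseq}, the kernel of the surjection
$p:W\to Z$ has dimension $c(M_0,N_0)$. The complement of $\bbp\ker p$ in
$\bbp W$ maps onto $\bbp Z$ with affine spaces as fibres. Hence
$\int_{\bbp W}g\circ p=\int_{\bbp Z}g+c(M_0,N_0)g(0)$. The locus $\xi=0$
in $\bbp W$ is $\bbp\Hom(M_0,N_1)$, and its complement parametrizes the
pairs $([\xi],U)$ which occur on the left of \eqref{projective}.
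\end{proof}

\subsection{}
If $\Lambda$ is hereditary, then $Z=V$, and \eqref{projective} for the
characteristic function of a pair of isomorphism classes is the
projective Green's formula of \cite[Theorem 4.13]{XX}. In general $Z$
cannot be replaced by $V$. For example, take $\Lambda=\bbc[x]/(x^2)$,
$M=\Lambda$ and $N=\bbc$, and let $g$ be the characteristic function of
$(\Lambda,\bbc)$. The left side is $0$, while the right side would
become $1$. Over finite fields, the same obstruction in $\Ext^2$ appears
in \cite[Theorem 2.6]{XX2}. The description of $W$ is a variant of
\cite[Section 3]{GLS}.

\section{Caldero-Keller functions}\label{ckfun}

\subsection{}\label{pairing}
The double $\overline Q$ has an additional arrow $a^*:j\to i$ for each
$a:i\to j$ in $Q$. Put $\bar a=a^*$, $\overline{a^*}=a$,
$\epsilon(a)=1$ and $\epsilon(a^*)=-1$. The preprojective algebra $\Pi$
is the quotient of $\bbc\overline Q$ by the relations
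$\sum_{t(h)=i}\epsilon(h)h\bar h=0$ for $i\in Q_0$. We regard
$Q$-modules as the $\Pi$-modules on which the starred arrows vanish.

For $\Pi$-modules $M=(x_h)$ and $N=(y_h)$, consider the complex
$D^\bullet(M,N)$ of \cite{CB1,GLS}. Its terms are $D^0=D^2=C^0(M,N)$ and
$D^1=C^1(M,N)$, formed for $\overline Q$. Its differentials are $d^0$
and
$$
(d^1\xi)_i=\sum_{t(h)=i}\epsilon(h)(y_h\xi_{\bar h}+\xi_hx_{\bar h}).
$$
Its $1$-cocycles are the cocycles of Section \ref{prelim}. For
$\xi\in D^1(M,N)$ and $\eta\in D^1(N,M)$ put
$\lr{\xi,\eta}=\sum_h\epsilon(h)\tr(\xi_h\eta_{\bar h})$. This pairing
is perfect, and
\begin{equation}\label{adjoint}
\lr{\eta,\xi}=-\lr{\xi,\eta},\qquad
\lr{d^0f,\eta}=-\sum_i\tr\big(f_i(d^1\eta)_i\big).
\end{equation}
Thus $D^\bullet(M,N)$ and $D^{2-\bullet}(N,M)$ are dual up to the signs
of the differentials. This gives the pairing on $\Ext^1_\Pi$ used in
\eqref{CK}.

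If $M,N$ are $Q$-modules, then $d^0$ has no starred component and $d^1$
depends only on the starred components. Therefore
\begin{equation}\label{splitext}
\Ext^1_\Pi(N,M)=\Ext^1_Q(N,M)\oplus H(N,M),
\end{equation}
where $H(N,M)$ is the space of cocycles having only starred components.
The pairing identifies $H(N,M)$ with the dual of $\Ext^1_Q(M,N)$, and
$\Ext^1_Q(N,M)$ is the annihilator of $\Ext^1_Q(M,N)$. For acyclic $Q$,
the Auslander-Reiten formula gives $H(N,M)\simeq\Hom_Q(N,\tau M)$.

\subsection{}
Let $\Phi$ be a function of degree $d$ on $\Pi$-modules. Given a module
$E$ of dimension vector $d$ and a submodule $B$, put $A=E/B$ and let
$\xi\in\Ext^1_\Pi(A,B)$ be the class of $E$. Define
\begin{align*}
\Phi^\flat(E,B)&=\Phi(A\oplus B)-
\int_{\eta\in\Ext^1_\Pi(B,A),\ \lr{\xi,\eta}=1}\Phi(E_\eta),\\
\Delta_\Phi(E,B)&=\Phi(E)-\Phi^\flat(E,B).
\end{align*}

\begin{Definition}
The pair $\{A,B\}$ is \emph{good} for $\Phi$ if $\Delta_\Phi(E,B)=0$ for
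every exact sequence $0\to B\to E\to A\to0$. The function $\Phi$ is a
\emph{Caldero-Keller function}, or \emph{CK function}, if all pairs are
good.
\end{Definition}

A pair is good if and only if the functions induced by $\Phi$ on
$\Ext^1_\Pi(A,B)$ and $\Ext^1_\Pi(B,A)$ are Fourier transforms of each
other. By Lemma \ref{fourier}, the condition is symmetric in $A$ and
$B$. It is automatic if $A=0$ or $B=0$. The operator $\Delta$ is an
integral operator. So the property of being CK in one variable is
preserved by integral operators in other variables.

Let $\Phi$ be a CK function and $L\subseteq\Ext^1_\Pi(M,N)$ a subspace.
For $\eta\notin L^\perp$, the set $\{[\xi]\in\bbp L\mid
\lr{\xi,\eta}\neq0\}$ is an affine space. Integrating \eqref{CK} over
$\bbp L$ therefore gives
\begin{equation}\label{subspace}
\dim L\cdot\Phi(M\oplus N)=\int_{\bbp L}\Phi(E_\xi)+
\int_{\bbp\Ext^1_\Pi(N,M)\setminus\bbp L^\perp}\Phi(E_\eta).
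\end{equation}

Any function supported on simple modules is CK. By \eqref{splitext}, so
is the characteristic function $1_d$ of the $Q$-modules of dimension
vector $d$.

We extend functions by zero to all representations of $\overline Q$. The
spaces $D^1$, their pairing and the representations $E_\xi$ make sense
in this generality.

\begin{Lemma}\label{cochain}
Let $A,B$ be representations of $\overline Q$ and $\xi\in D^1(A,B)$. The
Fourier transform at $\xi$ of the function $\eta\mapsto\Phi(E_\eta)$ on
$D^1(B,A)$ equals $\Phi^\flat(E_\xi,B)$ if $E_\xi$ is a $\Pi$-module,
and equals $0$ otherwise.
\end{Lemma}

\begin{proof}
The function is zero unless $A$ and $B$ are $\Pi$-modules. If they are,
it is supported on cocycles and invariant under translation by
coboundaries. If $\xi$ is a cocycle, the integrals descend to $\Ext^1$.
If not, \eqref{adjoint} gives a coboundary $b$ with $\lr{\xi,b}=1$.
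Translation by $b$ then identifies the two integrals whose difference is
the transform.
\end{proof}

\begin{Lemma}\label{spectator}
Let $Y$ be a $\Pi$-module and $\Phi_Y=\Phi(-\oplus Y)$. For
$B\subseteq E$,
$$
\Delta_\Phi(E\oplus Y,B)=\Delta_\Phi(E\oplus Y,B\oplus Y)
=\Delta_{\Phi_Y}(E,B).
$$
In particular, if $\Phi$ is CK then so is $\Phi_Y$.
\end{Lemma}

\begin{proof}
Scaling the component of $\eta$ which involves $Y$ changes neither
$\lr{\xi,\eta}$ nor the isomorphism class of $E_\eta$. By localization,
this component may be set to zero.
\end{proof}

\subsection{}
We now apply Green's formula to $\Pi$. Keep the notation of Section
\ref{green}, and let $K'$, $V'$ and $\Gamma'$ be the objects obtained by
exchanging the letters $M$ and $N$.

\begin{Lemma}\label{lagrangian}
The spaces $\Gamma$ and $\Gamma'$ are annihilators of each other for the
pairing $\lr{\xi,\eta}-\lr{v,v'}$.
\end{Lemma}

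\begin{proof}
The space $\Gamma$ is the image of the $1$-cocycles which map $M_0$ into
$N_0$, so we may compute it with $D^\bullet$ in place of $C^\bullet$.
Embed $K$ diagonally in the complex
$X=D^\bullet(M,N)\oplus D^\bullet(M_0,N_0)\oplus D^\bullet(M_1,N_1)$,
and $K'$ in the corresponding complex $X'$. Pair $X$ with $X'$, using
the signs $(+,-,-)$ on the three summands.

The trace of a product of block triangular matrices is the sum of the
traces on the diagonal blocks. Hence $K^j$ is orthogonal to
$K'^{\,2-j}$. Their dimensions add up to $\dim X^j$, because
$\dim D^j(M_0,N_1)=\dim D^{2-j}(N_1,M_0)$. Thus $X/K$ is dual to $K'$.
So $\Gamma=\ker(H^1(X)\to H^1(X/K))$ is the annihilator of $\Gamma'$.
\end{proof}

\begin{Prop}\label{convolution}
If $g(M_1,\dots,M_k)$ is CK in each variable, then $\mu_kg$ is CK.
\end{Prop}

\begin{proof}
By induction we may assume $k=2$. Applying Lemma \ref{fourier} to the
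two summands of $V'$ in turn shows that the function $g$ on $V$ is the
Fourier transform of the function $g$ on $V'$. By \eqref{pointwise} and
Lemma \ref{fourier}, the transform of $\xi\mapsto(\mu g)(E_\xi)$ at
$\eta$ is
\begin{align*}
\int_{M_0,N_0}I_\Gamma\big(g(v);\lr{\xi,\eta}\big)
&=\int_{M_0,N_0}
I_{\Gamma\times V'}\big(g(v');\lr{\xi,\eta}-\lr{v,v'}\big)\\
&=\int_{M_0,N_0}\ \int_{v':\ (\eta,v')\in\Gamma^\perp}g(v').
\end{align*}
By Lemma \ref{lagrangian} and \eqref{pointwise}, this is
$(\mu g)(E_\eta)$.
\end{proof}

\subsection{}
The equations \eqref{CK} attached to nested submodules are not
independent. The following relation between them is the key to solving
the system.

\begin{Lemma}\label{nested}
Let $B_1\subseteq B_2\subseteq E$ be $\Pi$-modules. Suppose that
$\{B_2/B_1,X\}$ is good for $\Phi$ whenever there is an exact sequence
$0\to E/B_2\to X\to B_1\to0$. Then
$\Delta_\Phi(E,B_1)=\Delta_\Phi(E,B_2)$.
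\end{Lemma}

\begin{proof}
Put $P_1=B_1$, $P_2=B_2/B_1$ and $P_3=E/B_2$. The module $E$ is given by
cochains $x\in D^1(P_2,P_1)$, $y\in D^1(P_3,P_1)$ and
$z\in D^1(P_3,P_2)$. Consider the following two families of block
triangular representations of $\overline Q$, whose subquotients are
listed from the bottom up.
\begin{itemize}
\item $E'(a,b)$ has subquotients $P_2,P_3,P_1$. It is glued by $z$,
$a\in D^1(P_1,P_2)$ and $b\in D^1(P_1,P_3)$.
\item $E''(b,x',c)$ has subquotients $P_3,P_1,P_2$. It is glued by $b$,
$x'\in D^1(P_2,P_1)$ and $c\in D^1(P_2,P_3)$.
\end{itemize}
Lemma \ref{cochain} gives
\begin{align*}
\Phi^\flat(E,B_1)&=
I_{(a,b)}\big(\Phi(E'(a,b));\ \lr{x,a}+\lr{y,b}\big),\\
\Phi^\flat(E,B_2)&=
I_{(b,c)}\big(\Phi(E''(b,x,c));\ \lr{y,b}+\lr{z,c}\big).
\end{align*}
By the hypothesis and Lemma \ref{cochain}, for all $a,b$ we have
$$
\Phi(E'(a,b))=
I_{(x',c)}\big(\Phi(E''(b,x',c));\ \lr{a,x'}+\lr{z,c}\big).
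$$
Substitute this in the first formula. Lemma \ref{fourier} and the
antisymmetry in \eqref{adjoint} give
$$
\Phi^\flat(E,B_1)=I_{(a,b,x',c)}\big(\Phi(E''(b,x',c));\
\lr{x-x',a}+\lr{y,b}+\lr{z,c}\big).
$$
The integrand does not depend on $a$. By Lemma \ref{fourier} again, we
may drop $a$ and put $x'=x$. The result is $\Phi^\flat(E,B_2)$.
\end{proof}

\subsection{}\label{stability}
Fix $d$ and a linear form $\theta:\mathbb Z^{Q_0}\to\mathbb R$ such that
$\theta(e)\neq0$ for all dimension vectors $0\neq e\leq d$. We write
$\theta(X)$ for the value of $\theta$ on the dimension vector of $X$.
For a $\Pi$-module $X$ of dimension vector at most $d$, let $m(X)$ be
the maximum of $\theta$ on the submodules of $X$.

This maximum is attained at a unique submodule $X^+$. Indeed, if $U$ and
$U'$ attain it, then so do $U\cap U'$ and $U+U'$, and the quotient of
these two has $\theta=0$. Put $X^-=X/X^+$ and
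$$
\mt=\{X\mid X^+=X\},\qquad \mf=\{X\mid X^+=0\}.
$$
Then $X^+\in\mt$ and $X^-\in\mf$. For an exact sequence
$0\to B\to X\to A\to0$ we have $m(X)\leq m(A)+m(B)$. If equality holds,
then $X^+\cap B=B^+$ and $X^+$ maps onto $A^+$. It follows that:
\begin{enumerate}
\item[(a)] $\mt$ and $\mf$ are closed under extensions;
\item[(b)] if $B\in\mt$ and $A\in\mf$, then $X^+=B$;
\item[(c)] if $B\in\mf$, $A\in\mt$ and the sequence does not split, then
$m(X)<m(A)$.
\end{enumerate}
By (a), it makes sense to say that a function on $\mt$, or on $\mf$, is
CK: we require \eqref{CK} for $M,N$ in that subcategory.

\begin{Thm}\label{factor}
Let $g$ be a function on the pairs $(T,F)\in\mt\times\mf$ of total
dimension vector $d$. There is a CK function $\Phi$ of degree $d$ with
$\Phi(T\oplus F)=g(T,F)$ for all such pairs if and only if $g$ is CK in
each variable. In that case $\Phi$ is unique, and is obtained from $g$
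by an integral operator.
\end{Thm}

\begin{proof}
The condition is necessary by Lemma \ref{spectator}. Let $E$ have
dimension vector $d$, and let $\xi\in\Ext^1_\Pi(E^-,E^+)$ be its class.
Any solution satisfies
\begin{equation}\label{recursion}
\Phi(E)=g(E^+,E^-)-
\int_{\eta\in\Ext^1_\Pi(E^+,E^-),\ \lr{\xi,\eta}=1}\Phi(E_\eta).
\end{equation}
Every $\eta$ in this integral is nonzero, so $m(E_\eta)<m(E)$ by (c).
Since $m$ takes finitely many values, \eqref{recursion} defines a unique
function $\Phi$, by an integral operator. We have
$\Phi(T\oplus F)=g(T,F)$. By (b), every pair $\{T,F\}$ with $T\in\mt$
and $F\in\mf$ is good.

Suppose now that $g$ is CK in each variable, and write
$\Delta=\Delta_\Phi$. We prove that every pair $\{A,B\}$ is good, by
induction on its \emph{weight} $m(A)+m(B)$. Assume that all pairs of
weight less than $\omega$ are good, and let $\{A,B\}$ have weight
$\omega$.

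\smallskip\noindent\emph{Case 1: $A\in\mt$.}
Take $0\to B\to E\to A\to0$ and apply Lemma \ref{nested} to
$B^+\subseteq B$. Its hypothesis holds, because $B^-\in\mf$ and every
extension of $B^+$ by $A$ lies in $\mt$. Hence
$\Delta(E,B)=\Delta(E,B^+)$. By (c) and induction, this vanishes unless
\begin{equation}\label{seq1}
0\to B^-\to E/B^+\to A\to0
\end{equation}
splits. If it splits, the pair $\{B^+,E/B^+\}$ is
$\{B^+,A\oplus B^-\}$, of weight $\omega$. So it suffices to treat pairs
of weight $\omega$ of the form $\{T,T'\oplus F\}$, with $T,T'\in\mt$ and
$F\in\mf$.

For such a pair, use the argument just given with $A=T$ and
$B=T'\oplus F$. It shows that $\Delta(E,B)=0$ unless \eqref{seq1}
splits, that is, unless the component of the class of $E$ in
$\Ext^1_\Pi(T,F)$ vanishes. In the remaining case $E=E_0\oplus F$, where
$0\to T'\to E_0\to T\to0$. By Lemma \ref{spectator},
$\Delta(E,B)=\Delta_{g(-,F)}(E_0,T')=0$.

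\smallskip\noindent\emph{Case 2: $B\in\mf$.}
Take $0\to B\to E\to A\to0$, let $B_2\subseteq E$ be the preimage of
$A^+$, and apply Lemma \ref{nested} to $B\subseteq B_2$. Its hypothesis
holds, because $A^+\in\mt$ and every extension of $B$ by $A^-$ lies in
$\mf$. Hence $\Delta(E,B)=\Delta(E,B_2)$. By (c) and induction, this
vanishes unless $0\to B\to B_2\to A^+\to0$ splits. If it splits, the
pair $\{E/B_2,B_2\}$ is $\{A^-,B\oplus A^+\}$. So it suffices to treat
pairs of weight $\omega$ of the form $\{F,F'\oplus T\}$, with
$F,F'\in\mf$ and $T\in\mt$.

For such a pair take $B=F$ and $A=F'\oplus T$. Then $\Delta(E,B)=0$
unless the component of the class of $E$ in $\Ext^1_\Pi(T,F)$ vanishes.
In the remaining case $E=E_0\oplus T$, where $0\to F\to E_0\to F'\to0$,
and $\Delta(E,B)=\Delta_{g(T,-)}(E_0,F)=0$.

\smallskip\noindent\emph{Case 3: $A$ and $B$ arbitrary.}
Take $0\to B\to E\to A\to0$ and apply Lemma \ref{nested} to
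$B^+\subseteq B$. If $0\to A\to X\to B^+\to0$ is exact, then $\{B^-,X\}$
has weight at most $\omega$, so it is good by Case 2 or by induction.
Hence $\Delta(E,B)=\Delta(E,B^+)$. The pair $\{B^+,E/B^+\}$ has weight
at most $\omega$, so it is good by Case 1 or by induction.
\end{proof}

We call a function \emph{primitive} if it vanishes on decomposable
modules.

\begin{Cor}\label{stable}
Let $d\neq0$, and let $\theta_0$ be a linear form with $\theta_0(d)=0$
and $\theta_0(e)\neq0$ for $0<e<d$. Call a $\Pi$-module of dimension
vector $d$ stable if $\theta_0<0$ on its nonzero proper submodules. Then
every function on the stable modules extends uniquely to a primitive CK
function.
\end{Cor}

\begin{proof}
Take $\theta(e)=\theta_0(e)-\varepsilon|e|$ with $\varepsilon>0$ small.
The modules of dimension vector $d$ in $\mf$ are the stable ones, and
there are none in $\mt$. No two nonzero modules in $\mf$ have total
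dimension vector $d$. So for any function $f$ on stable modules, the
function given by $g(0,F)=f(F)$, and $g(T,F)=0$ for $T\neq0$, is CK in
each variable. Every primitive extension of $f$ gives this $g$.

It remains to show that the function $\Phi$ of Theorem \ref{factor} is
primitive. Let $0<e<d$ and let $T\oplus F$ have dimension vector $e$.
The CK function $\Phi(-\oplus T\oplus F)$ vanishes on all modules
$T'\oplus F'$, so it is zero by uniqueness. Hence, for any $Y$ of
dimension vector $d-e$, the CK function $\Phi(Y\oplus-)$ vanishes on all
$T\oplus F$, and it is zero as well.
\end{proof}

\section{Application to Caldero-Keller's formula}\label{application}

\subsection{}
Fix $d\neq0$ and put $\ell=|d|$. As in \cite{Nakajima,CB2}, we frame the
quiver: let $Q^\sharp$ be obtained from $Q$ by adding a vertex $\infty$
and $\ell$ arrows $\infty\to i$ for each $i\in Q_0$. Let $\Pi^\sharp$ be
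its preprojective algebra. For $0\neq e\leq d$, a $\Pi^\sharp$-module of
dimension vector $(e,1)$ is a triple $(M,v,v^*)$. Here $M$ is a
representation of $\overline Q$, the element
$v\in M^\ell=\bigoplus_iM_i^\ell$ records the new arrows, and $v^*$
records their starred arrows. We write $(M,v)$ for $(M,v,0)$. This is a
$\Pi^\sharp$-module if and only if $M$ is a $\Pi$-module.

Apply Section \ref{stability} to $Q^\sharp$, with the form $\theta$
which is $-1$ at each $i\in Q_0$ and $\ell+1$ at $\infty$. Then $X^+$ is
the submodule generated by $X_\infty$, and $\mf$ consists of the
$\Pi$-modules. Let $\ms_e$ be the set of modules of dimension vector
$(e,1)$ in $\mt$. Its isomorphism classes are the points of a Nakajima
quiver variety.

A nonzero module in $\mt$ is nonzero at $\infty$, so the equations
\eqref{CK} inside $\mt$ are trivial in these degrees. By Theorem
\ref{factor}, \emph{every} function $f$ on $\ms_e$ extends uniquely to a
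CK function $\widetilde f$ of degree $(e,1)$ such that
$\widetilde f(T\oplus F)=0$ for $F\neq0$.

\begin{Lemma}\label{support}
If $f$ is supported on $Q^\sharp$-modules, then $\widetilde f$ vanishes
on all $Q^\sharp$-modules outside $\ms_e$.
\end{Lemma}

\begin{proof}
We first show, by induction on $m(E)$, that $\widetilde f(E)=0$ if $E^+$
is not a $Q^\sharp$-module. The first term of \eqref{recursion} is zero.
In the integral, $(E_\eta)^+$ maps onto $E^+$, so it is not a
$Q^\sharp$-module either, and the induction hypothesis applies.

Now let $E$ be a $Q^\sharp$-module with $E^-\neq0$. The first term of
\eqref{recursion} is again zero, and
$\xi\in\Ext^1_{Q^\sharp}(E^-,E^+)$. Suppose that $U=(E_\eta)^+$ is a
$Q^\sharp$-module. Then $\eta$ is the pushout of
$0\to U\cap E^-\to U\to E^+\to0$ along $U\cap E^-\subseteq E^-$. So
$\eta\in\Ext^1_{Q^\sharp}(E^+,E^-)$, and $\lr{\xi,\eta}=0$. By the first
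paragraph, the integrand in \eqref{recursion} therefore vanishes.
\end{proof}

For a function $\Psi$ of degree $(e,1)$ and a $\Pi$-module $M$, put
$$
(\partial\Psi)(M)=\int_{[v]\in\bbp(M^\ell)}\Psi(M,v).
$$

\begin{Lemma}\label{derivation}
If $\Psi$ is CK, then $\partial\Psi$ is CK.
\end{Lemma}

\begin{proof}
Let $M,N$ be $\Pi$-modules of total dimension vector $e$. For
$\xi\in D^1(M,N)$ we have
$(\partial\Psi)(E_\xi)=\alpha_{M,N}(\xi)+\beta_{M,N}(\xi)$, where
$$
\alpha_{M,N}(\xi)=\int_{[v]\in\bbp(N^\ell)}\Psi(E_\xi,v),\qquad
\beta_{M,N}(\xi)=\int_{[u]\in\bbp(M^\ell)}\int_{v\in N^\ell}
\Psi(E_\xi,v+u).
$$
Both functions are conic. For fixed $u$, the space $D^1((M,u),N)$ for
$Q^\sharp$ consists of the pairs $(\xi,v)$, and its dual $D^1(N,(M,u))$
consists of the pairs $(\eta,v^*)$. Apply Lemma \ref{cochain} to $\Psi$
at $(\eta,0)$. It shows that the transform of
$\xi\mapsto\int_v\Psi(E_\xi,v+u)$ at $\eta$ is $\Psi(E_\eta,u)$.

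Integrating over $[u]$ gives $\widehat{\beta_{M,N}}=\alpha_{N,M}$.
Exchanging $M$ and $N$ and inverting the transform gives
$\widehat{\alpha_{M,N}}=\beta_{N,M}$. Add these two equations and use
Lemma \ref{cochain}.
\end{proof}

We have thus constructed an integral operator
$$
R:f\longmapsto\partial\widetilde f
$$
from arbitrary functions on $\ms_e$ to CK functions of degree $e$ on
$\Pi$-modules.

\subsection{}
For $t\in\bbc^*$, let $\sigma_t$ multiply all starred arrows by $t$. It
preserves $\Pi$-modules, fixes $Q$-modules, and multiplies the pairing
by $t$. Hence it preserves CK functions. It commutes with $\mu_k$ and
$\partial$, and, by uniqueness, with $f\mapsto\widetilde f$.

\begin{Prop}\label{lift}
For $0\neq e\leq d$ there is an integral operator $\mathcal L$ which
sends each primitive function $\varphi$ of degree $e$ on $Q$-modules to
a $\sigma$-invariant CK function $\mathcal L\varphi$ restricting to
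$\varphi$.
\end{Prop}

\begin{proof}
In the variety of $Q$-modules on $\bigoplus_i\bbc^{e_i}$, choose a
constructible set $\Sigma$ of indecomposable modules which meets each
orbit of indecomposables in a finite nonempty set. Such a set exists.
Indeed, by Rosenlicht's theorem \cite{Rosenlicht} and noetherian
induction, the indecomposables form a finite disjoint union of invariant
varieties with geometric quotients. Moreover, a surjective morphism of
varieties restricts to a surjection with finite fibres on some
constructible subset.

Let $v_0$ be the framing of $\bigoplus_i\bbc^{e_i}$ given by the
standard bases, completed with zeros. For an indecomposable $Q$-module
$M$ put
$$
\kappa(M,v)=
\frac{\#\{x\in\Sigma\mid(x,v_0)\simeq(M,v)\}}
{\#\{x\in\Sigma\mid x\simeq M\}} .
$$
This function is constructible, and is supported on $\ms_e$. Fix
$x\simeq M$. The points $[v]$ with $(x,v_0)\simeq(M,v)$ form a free
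orbit of $\Aut(M)/\bbc^*$, which is an affine space since $\End(M)$ is
local. Hence $\int_{[v]}\kappa(M,v)=1$.

Let $f$ be the function $\kappa(M,v)\varphi(M)$, extended by zero to
$\ms_e$, and put $\mathcal L\varphi=Rf$. It is $\sigma$-invariant
because $f$ is. For a $Q$-module $M$, Lemma \ref{support} gives
$(Rf)(M)=\int_{[v]}f(M,v)=\varphi(M)$.
\end{proof}

\begin{Thm}\label{main}
Let $Q$ be any finite quiver and $\varphi$ any invariant constructible
function on the $Q$-modules of dimension vector $d$. Then $\varphi$ is
the restriction of a $\sigma$-invariant Caldero-Keller function $\Phi$
on $\Pi$-modules. In particular, for all $Q$-modules $M,N$ of total
dimension vector $d$,
\begin{equation}\label{mainformula}
\dim\Ext^1_Q(M,N)\,\varphi(M\oplus N)=
\int_{\bbp\Ext^1_Q(M,N)}\varphi(E_\xi)+\int_{\bbp H(N,M)}\Phi(E_\eta).
\end{equation}
If $Q$ is acyclic, then $\Phi$ can be chosen with support in the
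nilpotent modules.
\end{Thm}

\begin{proof}
The case $d=0$ is trivial. For $d\neq0$, we use induction on the largest
number $k$ of indecomposable summands of a module on which
$\varphi\neq0$. Put
$\varphi_k(M_1,\dots,M_k)=\varphi(M_1\oplus\dots\oplus M_k)$ if all
$M_j$ are indecomposable, and $\varphi_k=0$ otherwise. Apply
$\mathcal L$ in each variable. The resulting function $g$ is CK and
$\sigma$-invariant in each variable, and restricts to $\varphi_k$.

By Proposition \ref{convolution}, $\frac1{k!}\mu_kg$ is a
$\sigma$-invariant CK function. Subquotients of $Q$-modules are
$Q$-modules, so its restriction is $\frac1{k!}\mu_k\varphi_k$. By Lemma
\ref{summands}, this agrees with $\varphi$ on the modules with at least
$k$ indecomposable summands. The induction hypothesis applies to the
difference, which is zero if $k=1$.

To obtain \eqref{mainformula}, take $L=\Ext^1_Q(M,N)$ in
\eqref{subspace}. Then $L^\perp=\Ext^1_Q(N,M)$, and $\sigma$ scales the
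second summand of \eqref{splitext}. Its fixed locus in
$\bbp\Ext^1_\Pi(N,M)\setminus\bbp L^\perp$ is $\bbp H(N,M)$, and we
localize.

Finally, all modules in an equation \eqref{CK} have the same composition
factors. So the product of $\Phi$ with the characteristic function of
the nilpotent modules is again CK. For acyclic $Q$ it has the same
restriction.
\end{proof}

Let us compare this with \cite{XX}. The function
$\Phi=1_e*1_{d-e}$ is a $\sigma$-invariant CK extension of
$\varphi=\chi(\Gr_e(-))$. For $\eta\in H(N,M)$, the value $\Phi(E_\eta)$
is the Euler characteristic of the set of $Q$-submodules of $M\oplus N$,
of dimension vector $e$, which are killed by $\eta$ and contain its
image. By localization we may restrict to submodules $M_0\oplus N_0$,
and then the condition says that $\eta\in H(N/N_0,M_0)$. The last term
of \eqref{mainformula} is therefore
$$
\int_{M_0,N_0}\dim\Ext^1_Q(M_0,N/N_0),
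$$
taken over the pairs of total dimension vector $e$. Let $Q$ be acyclic,
multiply by the monomial attached to $e$ in the cluster character, and
sum over $e$. This term becomes the sum denoted $S_2$ in the proof of
\cite[Theorem 5.4(1)]{XX}, and \eqref{mainformula} becomes the formula
of that theorem.

\subsection{}
The construction above produces all solutions of \eqref{CK}.

\begin{Thm}\label{all}
A function of degree $d\neq0$ on $\Pi$-modules is a Caldero-Keller
function if and only if it is a finite sum of functions
$\mu_k(R^{\otimes k}f)$. Here $f$ is an arbitrary function on
$\ms_{e_1}\times\dots\times\ms_{e_k}$, the $e_j$ are nonzero, and
$e_1+\dots+e_k=d$.
\end{Thm}

\begin{proof}
These functions are CK by Lemma \ref{derivation} and Proposition
\ref{convolution}.

For the converse, first let $\Phi$ be a primitive CK function of degree
$e$, where $0\neq e\leq d$. Regard it as a function on
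$\Pi^\sharp$-modules, and let $1_\infty$ be the characteristic function
of the simple module at $\infty$. The function
$\Psi=\Phi*1_\infty-1_\infty*\Phi$ is CK. Explicitly,
$$
\Psi(M,v,v^*)=\Phi(M)\,(\delta_{v^*,0}-\delta_{v,0}).
$$
It vanishes on $T\oplus F$ for $F\neq0$, because then either $M$ is
decomposable or $v=v^*=0$. Hence $\Psi=\widetilde{\rho\Phi}$, where
$\rho\Phi$ is the function $\Phi(M)\delta_{v^*,0}$ on $\ms_e$. It
follows that
\begin{equation}\label{retract}
R(\rho\Phi)=\partial\Psi=\ell\,|e|\,\Phi .
\end{equation}

Now let $\Phi$ be a CK function of degree $d$ which vanishes on modules
with more than $k$ indecomposable summands. For nonzero $M_j$, put
$g(M_1,\dots,M_k)=\Phi(M_1\oplus\dots\oplus M_k)$. This function is
primitive in each variable, and is CK in each variable by Lemma
\ref{spectator}. By \eqref{retract}, each of its homogeneous components
is in the image of $R^{\otimes k}$. By Lemma \ref{summands}, the CK
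function $\Phi-\frac1{k!}\mu_kg$ vanishes on modules with at least $k$
indecomposable summands. We conclude by induction on $k$.
\end{proof}

For $Q$ without loops, Lusztig's algebra $\mathcal M$ is the convolution
algebra of functions on $\Pi$-modules generated by the characteristic
functions of the one-dimensional modules. It is isomorphic, as a graded
algebra, to the enveloping algebra $U(\mathfrak n)$ of the positive part
of the corresponding Kac-Moody algebra \cite{Lu91,Lu00}.

\begin{Thm}\label{dynkin}
Restriction from Caldero-Keller functions to functions on $Q$-modules is
bijective in all degrees if and only if $Q$ is a disjoint union of
Dynkin quivers. In that case a function on $\Pi$-modules is a
Caldero-Keller function if and only if it belongs to $\mathcal M$.
\end{Thm}

\begin{proof}
Restriction is surjective by Theorem \ref{main}. Suppose that $Q$ is not
a union of Dynkin quivers. We claim that some simple $\Pi$-module is not
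a $Q$-module. If $Q$ has an oriented cycle, choose a shortest one, put
$\bbc$ at its vertices, and let its starred arrows act by $1$ and all
other arrows by $0$. If $Q$ is acyclic, it has an extended Dynkin
subquiver. The preprojective algebra of this subquiver has a simple
module whose dimension vector is the minimal imaginary root
\cite[Theorem 1.2]{CB2}, whereas simple $Q$-modules are one-dimensional.
This proves the claim. The characteristic function of such a simple
module is CK and restricts to zero.

Now let $Q$ be a union of Dynkin quivers, and let $\Phi$ be a CK
function which vanishes on $Q$-modules. Let $E$ be a $\Pi$-module with
underlying $Q$-module $X$. Since $\bbc Q$ is representation-directed, we
can write $X=X_1\oplus\dots\oplus X_r$ with $\Ext^1_Q(X_j,X_k)=0$ for
$j\leq k$. The preprojective relations say that the block $X_j\to X_k$
of the starred arrows of $E$ lies in $H(X_j,X_k)$. This space is dual to
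$\Ext^1_Q(X_k,X_j)$, so the block is zero unless $j<k$.

We prove that $\Phi(E)=0$ by induction on $\dim\End_Q(X)$ and, for fixed
$X$, on the number of nonzero blocks. If all blocks vanish, then $E$ is
a $Q$-module. Otherwise choose $l$ such that some block with
$j\leq l<k$ is nonzero. Then $B=\bigoplus_{k>l}X_k$ is a $\Pi$-submodule
of $E$. With $A=E/B$, we have
$$
\Phi(E)=\Phi(A\oplus B)-\int_{\lr{\xi,\eta}=1}\Phi(E_\eta).
$$
The module $A\oplus B$ has underlying $Q$-module $X$ and fewer nonzero
blocks, so the first term vanishes. The cocycle $\xi$ has only starred
components, and it annihilates the coboundaries of the underlying
$Q$-modules. If $\lr{\xi,\eta}=1$, the extension of $Q$-modules
underlying $\eta$ is therefore not split. Its middle term has an
endomorphism algebra of smaller dimension than that of $X$, so the
integrand vanishes too. Thus $\Phi=0$.

The dimension of the space of CK functions of degree $d$ is consequently
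the number of isomorphism classes of $Q$-modules of dimension vector
$d$. By Gabriel's theorem and the Poincar\'e-Birkhoff-Witt theorem, this
is $\dim U(\mathfrak n)_d=\dim\mathcal M_d$. Every element of
$\mathcal M$ is CK by Proposition \ref{convolution}, so the two spaces
coincide.
\end{proof}

\subsection{}
We end with the Kronecker quiver $1\rightrightarrows2$ and $d=(1,1)$.
The $Q$-modules are $S_1\oplus S_2$ and the regular modules $u_\lambda$,
indexed by $\lambda\in\bbp\Ext^1_Q(S_1,S_2)=\bbp^1$. The remaining
nilpotent $\Pi$-modules are the middle terms $u^*_\lambda$ of the lines
$\lambda^\perp\subseteq H(S_2,S_1)$. A function $\varphi$ on $Q$-modules
consists of a number $\varphi(S_1\oplus S_2)$ and an arbitrary
constructible function on $\bbp^1$. Its extension satisfies
$$
\Phi(u^*_\lambda)=\varphi(S_1\oplus S_2)-
\int_{\lambda'\neq\lambda}\varphi(u_{\lambda'}).
$$

For $\varphi=\chi(\Gr_{(1,0)}(-))$ we get $\Phi(u^*_\lambda)=1$ for all
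$\lambda$. Formula \eqref{mainformula} reads $2\cdot1=0+2$, which is the
coefficient of $x_1x_2$ in the example of \cite{XX}.

Next let $\varphi$ be the characteristic function of a single module
$u_{\lambda_0}$. It is not the restriction of an element of
$\mathcal M$, since those restrictions are constant in $\lambda$. Here
$\Phi(u^*_\lambda)=-1$ for $\lambda\neq\lambda_0$ and
$\Phi(u^*_{\lambda_0})=0$, and \eqref{mainformula} reads
$2\cdot0=1-1$. By Proposition \ref{convolution}, all convolution
products of these functions and of elements of $\mathcal M$ satisfy
\eqref{CK} as well.

\end{document}
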